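\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bp}{\bar\psi}
\newcommand{\cL}{{\cal L}}
\begin{document}
\title{Which first integrals survive supersymmetry\\ in two-dimensional Classical Mechanics?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which first integrals of a natural system on a surface extend to invariants of its ${\cal N}=2$ supersymmetric version. For any metric, any superpotential $W$ and integrals of any degree, there is a single obstruction away from the zero-energy equilibria: the integral must persist to first order when $\epsilon\,\Delta W$ is added to the potential. When it does, the invariant is given in closed form. For Liouville models we classify the superpotentials with a supersymmetric second invariant of degree at most four over the Liouville integral, and find four families besides the separable one. We also exhibit a central potential with real-analytic superpotentials for which no smooth second invariant exists.
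\end{abstract}

\section{Introduction}

Mechanics with anticommuting variables was developed in the seventies as the classical counterpart of systems with spin \cite{Cas,BM}. Its ${\cal N}=2$ supersymmetric version \cite{Wit} attaches fermionic partners to a particle whose potential has the form $U=\frac12|\nabla W|^2$. One often expects such an extension to be integrable whenever the bosonic system is; see the discussion in \cite{Gal}. The expectation has usually been tested one model at a time.

This paper decides the matter for two bosonic degrees of freedom. Our starting point is the work of Alonso Izquierdo, Gonz\'alez Le\'on, Mateos Guilarte and de la Torre Mayado \cite{AGMT}. They considered the Liouville systems of the Euclidean plane, with a superpotential that is a sum of functions of the separation coordinates. By solving an overdetermined system of 31 equations, they extended the quadratic second integral to the resulting superLiouville models. However, every solution $W$ of $|\nabla W|^2=2U$ gives an extension of the same bosonic system \cite{AGMT2}, and most solutions are not separable. Three problems therefore arise:
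\begin{enumerate}
\item To decide when an arbitrary first integral extends, for an arbitrary metric and superpotential.
\item To find the superpotentials of a Liouville model that preserve its second integral.
\item To decide whether supersymmetry can destroy integrability.
\end{enumerate}

Earlier results concern particular families. Invariants of one-dimensional models were studied in \cite{Pl}, the Runge--Lenz vector in \cite{Heu,KLPW}, and the Calogero charges in \cite{KLS}. The closest work after \cite{AGMT} is that of Ioffe, Mateos Guilarte and Valinevich \cite{IMV}. They treated a class of non-separable planar models with fourth-order symmetries, and carried a scalar quantum symmetry to the matrix sector by placing it between two supercharges. Our formula (\ref{lift}) is a classical relative of that idea. The role of $\Delta W$ is suggested by the result of Andrianov, Borisov and Ioffe \cite{ABI} that the planar quantum problem is governed by two scalar potentials, $U\pm\frac{\hbar}{2}\Delta W$. We know of no earlier necessary and sufficient condition, classification or counterexample of the kind given here.

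Our answers are as follows, with $H_0$ the bosonic Hamiltonian.
\begin{enumerate}
\item On the set $H_0\neq0$, a first integral $I$ extends if and only if $\{I,\Delta W\}$ is the time derivative of a function on phase space. The algebra of invariants commuting with the supercharges and the fermion number is determined completely (Theorems \ref{T1} and \ref{T2}).
\item If $I$ is the Liouville integral, $H_0I$ extends to such an invariant of degree four exactly when $W$ is separable or belongs locally to one of four explicit families (Proposition \ref{P1} and Theorem \ref{T3}). A simple new model is $W=xy^2-\frac23x^3$. The classification is local and carries this bound on the degree, whereas the criterion in item 1 carries none.
\item It can. The central potential $U=2/(1-r^2)^2$ has real-analytic superpotentials for which the body of every smooth invariant is dependent on $H_0$ (Theorem \ref{T4}).
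\end{enumerate}

Section 2 fixes the formalism and introduces a trace map on invariants. Section 3 proves the criterion. Section 4 treats Liouville models, and Section 5 contains the non-integrable example.

\section{${\cal N}=2$ supersymmetric mechanics on a surface}

\subsection{Hamiltonian formalism}

Let $(M,g)$ be a Riemannian surface and $W$ a smooth real function on it. Choose a local orthonormal frame $e_a=e_a^j\partial_j$, $a=1,2$, and put $\omega_{jab}=g(e_a,\nabla_je_b)$. The phase superspace has even coordinates $x^j,p_j$ and odd coordinates $\psi^a,\bp^a$, with
\[
\{p_j,x^k\}=\delta_j^k,\qquad \{\psi^a,\bp^b\}=i\delta^{ab},\qquad \dot F=\{H,F\}.
\]
In the notation of \cite{AGMT}, $\psi=(\theta_1+i\theta_2)/\sqrt2$. Define
\[
\Pi_a=e_a^j(p_j+i\partial_jW),\qquad \bar\Pi_a=e_a^j(p_j-i\partial_jW),\qquad
H_0=\tfrac12\Pi_a\bar\Pi_a=\tfrac12g^{jk}p_jp_k+U .
\]
With the covariant momentum $\pi_j=p_j-i\omega_{jab}\bp^a\psi^b$, the supercharges and the fermion number are
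\[
Q=\psi^ae_a^j(\pi_j+i\partial_jW),\qquad \bar Q=\bp^ae_a^j(\pi_j-i\partial_jW),\qquad N=\bp^a\psi^a .
\]
They satisfy the standard algebra
\[
\{Q,Q\}=\{\bar Q,\bar Q\}=0,\quad \{Q,\bar Q\}=2iH,\quad \{Q,N\}=iQ,\quad \{\bar Q,N\}=-i\bar Q ,
\]
where
\begin{equation}\label{ham}
H=H_0+\big(W_{;ab}-ig^{jk}p_k\,\omega_{jab}\big)\bp^a\psi^b+(\hbox{four-fermion term}).
\end{equation}
We shall not need the last term. The odd derivations $D=\{Q,\cdot\}$ and $\bar D=\{\bar Q,\cdot\}$ obey
\begin{equation}\label{DD}
D^2=\bar D^2=0,\qquad D\bar D+\bar DD=2i\{H,\cdot\}.
\end{equation}

\subsection{Invariants and the trace map}

Functions on the phase superspace are polynomials in the fermions with smooth complex coefficients. The \emph{body} of a function is its fermion-free term. An \emph{invariant} is an even function commuting with $H$. A function is \emph{neutral} if it commutes with $N$, that is, if it has the form
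\begin{equation}\label{neutral}
F=I+A_{ab}\bp^a\psi^b+SN^2 ,
\end{equation}
where $I$, $A_{ab}$ and $S$ depend on $(x,p)$. A \emph{supersymmetric invariant} is a neutral $F$ with $DF=\bar DF=0$. By (\ref{DD}) it is an invariant.

``Polynomial'' always means polynomial in the momenta. We give $p_j$ degree $1$ and each fermion degree $\frac12$. Thus $H$ has degree two, and the ansatz of \cite{AGMT} has degree at most two.

Let $\epsilon$ be a formal even constant with $\epsilon^2=0$. For $F$ as in (\ref{neutral}), set
\[
\tau F=I+\epsilon\,\tr A .
\]
A change of frame conjugates $A$ and shifts $p_j$ by a traceless bilinear, so $\tau$ does not depend on the frame. Since $\omega_{jab}$ is antisymmetric in $a,b$, equation (\ref{ham}) gives
\[
\tau H=H_\epsilon:=H_0+\epsilon V,\qquad V:=\Delta W ,
\]
where $\Delta$ is the Laplace--Beltrami operator.

\begin{lemma}\label{L1}
On neutral functions, $\tau$ preserves products and Poisson brackets. Moreover,
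\begin{equation}\label{NF}
NF=IN+\tfrac12(\tr A)N^2 ,
\end{equation}
so $NF=0$ if and only if $\tau F=0$.
\end{lemma}

\begin{proof}
Let $F'$ have coefficients $I',A',S'$. The bilinear coefficient of $FF'$ is $IA'+I'A$. That of $\{F,F'\}$ is $\{I,A'\}+\{A,I'\}+i[A,A']$, and the commutator is traceless. Equation (\ref{NF}) follows from $N\bp^a\psi^b=\frac12\delta^{ab}N^2$ and $N^3=0$.
\end{proof}

For $F$ as in (\ref{neutral}), one has
\begin{equation}\label{lin}
\begin{aligned}
DF&=\big(\{\Pi_b,I\}+i\Pi_aA_{ab}\big)\psi^b+\hbox{cubic terms},\\
\bar DF&=\big(\{\bar\Pi_a,I\}-iA_{ab}\bar\Pi_b\big)\bp^a+\hbox{cubic terms}.
\end{aligned}
\end{equation}
The coefficient $S$ enters $DF$ only through
\begin{equation}\label{cub}
D(SN^2)=2iS\,\big(\Pi_1\bp^2\psi^2\psi^1+\Pi_2\bp^1\psi^1\psi^2\big).
\end{equation}
We also need a fact about $2\times2$ matrices. Write $v^\perp=(-v_2,v_1)$. If the vectors $\Pi$ and $\bar\Pi$ are non-zero, then
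\begin{equation}\label{rank}
\Pi^TB=0,\quad B\bar\Pi=0\quad\Longrightarrow\quad B=s\,\Pi^\perp(\bar\Pi^\perp)^T,\quad \tr B=2sH_0
\end{equation}
for some number $s$. This holds for complex momenta as well.

\begin{lemma}\label{L2}
A supersymmetric invariant $F$ with $\tau F=0$ vanishes.
\end{lemma}

\begin{proof}
Here $I=0$ and $\tr A=0$. On the dense set $H_0\ne0$, equations (\ref{lin}) and (\ref{rank}) give $A=0$. Then (\ref{cub}) gives $S=0$.
\end{proof}

\section{From bosonic integrals to supersymmetric invariants}

\subsection{The criterion}

Call a pair of functions $(I,J)$ of $(x,p)$ \emph{admissible} if $\{H_\epsilon,I+\epsilon J\}=0$, that is, if
\begin{equation}\label{crit}
\{H_0,I\}=0,\qquad \{H_0,J\}=\{I,\Delta W\}.
\end{equation}
To such a pair we attach the neutral function
\begin{equation}\label{lift}
\cL(I,J)=\frac12\Big\{Q,\Big\{\bar Q,\;IN+\tfrac12JN^2\Big\}\Big\}.
\end{equation}

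\begin{theorem}\label{T1}
On any open subset of $T^*M$ the following hold.
\begin{enumerate}
\item[(a)] If $I$ is the body of an invariant, then $(I,J)$ is admissible for some $J$.
\item[(b)] If $(I,J)$ is admissible, then $\cL(I,J)$ is a supersymmetric invariant and
\[
\tau\cL(I,J)=H_\epsilon\,(I+\epsilon J).
\]
In particular, its body is $H_0I$.
\item[(c)] If $H_0\neq0$ on the subset, $\tau$ is an isomorphism of Poisson algebras from the supersymmetric invariants onto the commutant of $H_\epsilon$. Its inverse is $I+\epsilon J\mapsto H^{-1}\cL(I,J)$.
\end{enumerate}
Hence, where $H_0\neq0$, a first integral is the body of an invariant if and only if (\ref{crit}) can be solved for $J$.
\end{theorem}

\begin{proof}
(a) Since $\{N,H\}=0$, the neutral component $F$ of an invariant is an invariant with the same body. By Lemma \ref{L1}, $\{H_\epsilon,\tau F\}=0$.

(b) Put $F=I+\frac12JN$ and $\Phi=NF$. Then $\tau F=I+\epsilon J$, so $\tau\{H,F\}=0$. Lemma \ref{L1} gives
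\[
\{H,\Phi\}=N\{H,F\}=0 .
\]
By (\ref{DD}), $2\cL=D\bar D\Phi=-\bar DD\Phi$, so both $D$ and $\bar D$ annihilate $\cL$. The Leibniz rule gives
\[
2\cL=2HF+i\bar Q\,DF+iQ\,\bar DF+N\,D\bar DF .
\]
Write $DF=u_a\psi^a+\cdots$ and $\bar DF=v_a\bp^a+\cdots$. The bodies of $D\bar DF$ and $\bar DDF$ are $i\Pi_av_a$ and $i\bar\Pi_au_a$. As $\tau N=2\epsilon$, the image under $\tau$ of the last three terms is
\[
i\epsilon\,(\bar\Pi_au_a-\Pi_av_a+2\Pi_av_a)=i\epsilon\,(\bar\Pi_au_a+\Pi_av_a).
\]
This is $\epsilon$ times the body of $(D\bar D+\bar DD)F$, which is $2i\{H_0,I\}=0$. Hence $\tau\cL=H_\epsilon\,\tau F$.

(c) The inverse $H^{-1}$ exists as a finite geometric series and is a supersymmetric invariant. So $\tau$ is onto by (b). It is one-to-one by Lemma \ref{L2}.
\end{proof}

The proof of (a) works in every dimension. The converse is two-dimensional, because it rests on (\ref{NF}). Note that $H$, $\cL$, $N$ and $Q\bar Q$ are pairwise in involution.

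\subsection{Polynomial invariants}

If $I$ and $J$ are polynomial, so is $\cL(I,J)$. The next result shows that no other polynomial supersymmetric invariant has body $H_0I$, and says when the factor $H$ can be removed.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] The map $(I,J)\mapsto\cL(I,J)$ is a bijection from the polynomial admissible pairs onto the polynomial supersymmetric invariants whose body is divisible by $H_0$.
\item[(b)] For such a pair, $H^{-1}\cL(I,J)$ is polynomial if and only if there is, in each local frame, a polynomial matrix $A$ with
\begin{equation}\label{alg}
\{\Pi_b,I\}=-i\Pi_aA_{ab},\qquad \{\bar\Pi_a,I\}=iA_{ab}\bar\Pi_b,\qquad \tr A=J .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Injectivity follows from Theorem \ref{T1}(b). Let $F$ be a polynomial supersymmetric invariant with body $H_0I$. The function $G=F-HI$ has zero body, and $DG=-H\,DI$, $\bar DG=-H\,\bar DI$. Let $B$ be its bilinear coefficient. By (\ref{lin}), $\Pi^TB$ and $B\bar\Pi$ are divisible by $H_0$.

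Fix $x$ and let $p$ be complex. By (\ref{rank}), $\tr B$ vanishes on the conic $H_0=0$, except possibly at the points where $\Pi$ or $\bar\Pi$ is zero. Divide $\tr B$ by $H_0$ as a polynomial in the first frame component of $p$. The remainder is linear in that component and vanishes at two distinct roots for all but finitely many values of the second component. So it is zero, and $\tr B=H_0J$ with $J$ polynomial.

Thus $\tau F=H_\epsilon(I+\epsilon J)$. This commutes with $H_\epsilon$, which is invertible on a dense set, so $(I,J)$ is admissible. Lemma \ref{L2} gives $F=\cL(I,J)$.

(b) Necessity follows from (\ref{lin}). Conversely, the bilinear coefficient of $H^{-1}\cL$ also solves (\ref{alg}), so it equals $A$ by (\ref{rank}). Let $S$ be the quartic coefficient. By (\ref{cub}), the equation $D(H^{-1}\cL)=0$ shows that $S\Pi_1$ and $S\Pi_2$ are polynomial. Use $\Pi_1,\Pi_2$ as polynomial variables in place of the momenta. From $\Pi_2(S\Pi_1)=\Pi_1(S\Pi_2)$ we see that $\Pi_1$ divides $S\Pi_1$. Hence $S$ is polynomial.
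\end{proof}

\subsection{Integrals of higher degree}

The degree of $I$ plays no part in (\ref{crit}). We give two applications.
\begin{itemize}
\item {\bf Models in which every integral survives.} Suppose that $\Delta W=2\kappa U+{\rm const}$, and let ${\cal E}=p_j\,\partial/\partial p_j$. Applying ${\cal E}$ to $\{H_0,I\}=0$ gives $\{H_0,{\cal E}I\}=2\{U,I\}$. So $(I,-\kappa\,{\cal E}I)$ is admissible for every first integral $I$. This covers $W=0$, and with it Killing tensors of any rank on any surface. It also covers harmonic $W$, and $W=\nu\log|h|$ with $h$ harmonic.

\item {\bf The Tremblay--Turbiner--Winternitz model.} In the plane take
\[
W=\tfrac\omega2r^2-\alpha\log(r^k\cos k\theta)-\beta\log(r^k\sin k\theta),
\]
the classical counterpart of Quesne's model \cite{Que}. Up to a constant,
\[
2(U+\epsilon V)=\omega^2r^2+\frac{k^2}{r^2}\left(\frac{\alpha^2+2\epsilon\alpha}{\cos^2k\theta}+\frac{\beta^2+2\epsilon\beta}{\sin^2k\theta}\right).
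\]
For rational $k$ this potential has two polynomial integrals independent of each other and of the energy, given by formulas smooth in the couplings \cite{Gon,Ran}. Expanding them in $\epsilon$ yields admissible pairs. The supersymmetric model therefore has three polynomial invariants with independent bodies for every rational $k$.
\end{itemize}

\section{On the second invariant of Liouville models}

\subsection{The condition on the superpotential}

Call a function of $(x,y)$ \emph{split} if it is a function of $x$ plus a function of $y$. On a coordinate rectangle, a Liouville model with superpotential $W$ is given by
\[
g=\Lambda\,(dx^2+dy^2),\qquad \Lambda=\Lambda_1(x)+\Lambda_2(y),\qquad W_x^2+W_y^2=a_1(x)+a_2(y).
\]
Its second integral is
\[
I=\tfrac12(p_x^2+a_1)-\Lambda_1H_0=\frac{\Lambda_2(p_x^2+a_1)-\Lambda_1(p_y^2+a_2)}{2\Lambda}.
\]
The four types of \cite{AGMT} take this form after each coordinate is reparametrized. We assume neither that $g$ is flat nor that $W$ is split.

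\begin{proposition}\label{P1}
\begin{enumerate}
\item[(a)] A supersymmetric invariant of degree at most four with body $H_0I$ exists if and only if
\begin{equation}\label{splitlap}
W_{xx}+W_{yy}=c_1(x)+c_2(y).
\end{equation}
One such invariant is $\cL(I,J)$ with $J=c_1-\Lambda_1V$.
\item[(b)] Condition (\ref{splitlap}) is also necessary for any invariant of degree at most two with body $I$.
\item[(c)] A polynomial supersymmetric invariant with body $I$ exists if and only if $W$ is split.
\end{enumerate}
\end{proposition}

\begin{proof}
(a), (b) By Theorems \ref{T2}(a) and \ref{T1}(a) respectively, either invariant gives an admissible pair $(I,J)$ with $\deg J\le1$. The bracket $\{I,V\}$ is odd in the momenta, so the linear part of $J$ can be dropped. For $J=J(x,y)$, equation (\ref{crit}) reads
\[
J_x=\Lambda_2V_x,\qquad J_y=-\Lambda_1V_y .
\]
The compatibility condition is $(\Lambda V)_{xy}=0$, which is (\ref{splitlap}). When it holds, $J=c_1-\Lambda_1V=\Lambda_2V-c_2$ is a solution. Each supercharge bracket raises the degree by at most $\frac12$, so $\cL(I,J)$ has degree four.

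(c) Suppose the invariant exists. At the complex momentum $p=-i\,dW$ we have $\Pi=0$, so (\ref{lin}) gives $\{\Pi_b,I\}=0$ there. That bracket is the derivative along $e_b$ of
\[
I(x,y,-i\,dW)=\tfrac12(a_1-W_x^2).
\]
Hence $W_xW_{xy}\equiv0$, which forces $W_{xy}\equiv0$.

Conversely, let $W=w_1(x)+w_2(y)$, and use the frame $\Lambda^{-1/2}\partial_x$, $\Lambda^{-1/2}\partial_y$. Put
\[
P=p_x+iw_1',\quad Z=p_y+iw_2',\quad \alpha=\frac{\Lambda_1'\Lambda_2}{2\Lambda^2},\quad \beta=\frac{\Lambda_2'\Lambda_1}{2\Lambda^2}.
\]
Then
\[
\{P,I\}=-i\frac{\Lambda_2}{\Lambda}w_1''P-\alpha(P\bar P+Z\bar Z),\qquad
\{\Lambda^{-1/2},I\}=\Lambda^{-1/2}(\alpha p_x-\beta p_y).
\]
These formulas and their images under $x\leftrightarrow y$, $I\to-I$ show that (\ref{alg}) is solved by the Hermitian matrix with entries
\begin{gather*}
A_{11}=\frac{\Lambda_2}{\Lambda}w_1''-\alpha w_1'-\beta w_2',\qquad
A_{22}=-\frac{\Lambda_1}{\Lambda}w_2''+\alpha w_1'+\beta w_2',\\
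A_{21}=\overline{A_{12}}=-i(\beta P+\alpha\bar Z).
\end{gather*}
Its trace is the $J$ of part (a), with $c_1=w_1''$. Theorem \ref{T2}(b) now applies.
\end{proof}

The converse in (c) recovers the existence result of \cite{AGMT}, on any Liouville surface. We turn to the superpotentials that are not split.

\subsection{Non-separable superLiouville models}

The metric has disappeared from the problem. We must find all $W$ for which
\begin{equation}\label{sys}
W_x^2+W_y^2\quad\hbox{and}\quad W_{xx}+W_{yy}\quad\hbox{are both split}.
\end{equation}
Each solution gives an integrable supersymmetric model for every choice of $\Lambda_1$ and $\Lambda_2$. Below, $X=X(x)$ and $Y=Y(y)$ are real with $X'Y'\neq0$, and $f$ is a non-constant holomorphic function of $z=x+iy$. All constants are real, and $\nu\ne0$. The real polynomials $R$ and $T$ have degrees at most four and two.

\begin{theorem}\label{T3}
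Let $W$ be a smooth solution of (\ref{sys}) that is not split. Near every point of a dense open set it has, up to an additive constant, one of the following forms. Conversely, all these functions solve (\ref{sys}).
\begin{itemize}
\item {\bf Type A.} With $X'^2=R(X)$, $Y'^2=-R(Y)$ and $X\ne Y$,
\[
W=\frac\nu2\log\frac{(X-Y)^2}{|X'Y'|}+\int^X\frac{T(t)}{R(t)}\,dt-\int^Y\frac{T(t)}{R(t)}\,dt .
\]
\item {\bf Type B.} With $X'^2=kX^2+2\alpha X+\alpha_0$ and $Y'^2=-kY^2+2\beta Y+\beta_0$,
\[
W=XY-\int^X\frac{\beta t^2+\gamma t+\delta_1}{kt^2+2\alpha t+\alpha_0}\,dt-\int^Y\frac{\alpha t^2-\gamma t+\delta_2}{-kt^2+2\beta t+\beta_0}\,dt .
\]
\item {\bf Type C.} $W=\nu\log|\im f|$, with $f'^2=R(f)$.
\item {\bf Type D.} $W=\im f$, with $f'''=kf'$.
\end{itemize}
\end{theorem}

The proof uses two functional equations. For functions $R_1,R_2$ put
\[
\Gamma[R_1,R_2]=\frac{R_1'(X)+R_2'(Y)}{2(X-Y)}-\frac{R_1(X)-R_2(Y)}{(X-Y)^2}.
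\]

\begin{lemma}\label{L3}
Let $X,Y$ range over disjoint intervals, with smooth functions, or over disjoint discs, with holomorphic functions.
\begin{enumerate}
\item[(a)] $(T_1(X)-T_2(Y))/(X-Y)$ is split if and only if $T_1$ and $T_2$ are the same polynomial of degree at most two.
\item[(b)] $\Gamma[R_1,R_2]$ is split if and only if $R_1$ and $R_2$ are the same polynomial of degree at most four.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case suppose that the expression equals $u(X)+v(Y)$.

(a) Multiply by $X-Y$ and apply $\partial_X\partial_Y$. This gives $u'=v'$, so $u$ and $v$ are linear with the same slope. The claim follows, and the converse is clear.

(b) Multiply by $(X-Y)^2$ and apply $\partial_X\partial_Y$:
\[
\tfrac12(R_2''-R_1'')=-2(u+v)+2(X-Y)(v'-u').
\]
Applying $\partial_X\partial_Y$ again gives $u''+v''=0$. So $u,v$ have degree at most two, and $R_1,R_2$ are polynomials of degree at most four. The original equation multiplied by $(X-Y)^2$ is now a polynomial identity, and setting $X=Y$ gives $R_1=R_2$. Conversely, for $R=\sum r_jt^j$ one finds $\Gamma[R,R]=r_4(X^2-Y^2)+\frac12r_3(X-Y)$.
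\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof $\nabla$, $\dv$ and $\nabla^2$ refer to $dx^2+dy^2$. For any $u,v$,
\begin{equation}\label{id}
(\nabla u\cdot\nabla v)_{xy}=\dv\,(u_{xy}\nabla v+v_{xy}\nabla u).
\end{equation}
With $\phi=W_{xy}$, the system (\ref{sys}) therefore becomes
\begin{equation}\label{sys2}
\nabla^2\phi=0,\qquad \dv(\phi\nabla W)=0 .
\end{equation}
The harmonic function $\phi$ is non-zero on a dense open set. There we put
\[
\lambda=\log|\phi|,\qquad m=\lambda_{xy},\qquad \mu=m/\phi .
\]
Equations (\ref{sys2}) read $\nabla^2\lambda+|\nabla\lambda|^2=0$ and $\nabla^2W+\nabla\lambda\cdot\nabla W=0$. Apply $\partial_x\partial_y$ to both and use (\ref{id}). The first gives $\dv(\nabla m+2m\nabla\lambda)=0$. The second gives $\dv(m\nabla W)=0$, because $\phi\nabla\lambda=\nabla\phi$. Substituting $m=\mu\phi$ and using (\ref{sys2}), we obtain
\begin{equation}\label{mu}
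\dv(\phi^4\nabla\mu)=0,\qquad \nabla\mu\cdot\nabla W=0 .
\end{equation}
The function $\mu$ is real analytic, so locally there are three cases. In each of them $w_1(x)$ and $w_2(y)$ denote functions to be determined.

\medskip
\noindent{\it i) $\mu$ is a non-zero constant.} Then $(\log|\phi|)_{xy}=\mu\phi$ is Liouville's equation. Its general local solution \cite{Liou} is $\phi=\nu X'Y'/(X-Y)^2$, with $\nu=-2/\mu$. Hence
\[
W=\nu\log|X-Y|+w_1+w_2 .
\]
Define $R_1,R_2$ by $X'^2=R_1(X)$ and $Y'^2=-R_2(Y)$. Then $\nabla^2\log|X-Y|=\Gamma[R_1,R_2]$. By Lemma \ref{L3}(b), $\nabla^2W$ is split exactly when $R_1=R_2=R$ has degree at most four.

Now define $T_1(X)$ and $T_2(Y)$ by
\[
\frac{dw_1}{dX}=\frac{T_1-\frac\nu4R'(X)}{R(X)},\qquad \frac{dw_2}{dY}=-\frac{T_2+\frac\nu4R'(Y)}{R(Y)} .
\]
Up to a split function,
\[
|\nabla W|^2=R(X)W_X^2-R(Y)W_Y^2=-\nu^2\,\Gamma[R,R]+2\nu\,\frac{T_1(X)-T_2(Y)}{X-Y}.
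\]
By Lemma \ref{L3}(a), this is split exactly when $T_1=T_2=T$ has degree at most two. This is Type A.

\medskip
\noindent{\it ii) $\mu=0$.} Then $\phi=X'Y'$ and $W=XY+w_1+w_2$. The function $\phi$ is harmonic exactly when $X''=kX+\alpha$ and $Y''=-kY+\beta$ for some constants. The second equation in (\ref{sys2}) becomes
\[
2\beta X+\frac{(X'w_1')'}{X'}+2\alpha Y+\frac{(Y'w_2')'}{Y'}=0 .
\]
Separating variables and integrating, we find that it is equivalent to
\[
X'w_1'=-(\beta X^2+\gamma X+\delta_1),\qquad Y'w_2'=-(\alpha Y^2-\gamma Y+\delta_2).
\]
This is Type B.

\medskip
\noindent{\it iii) $\mu$ is not constant.} On a dense open set, $\nabla\mu$ and $\nabla W$ are non-zero. By (\ref{mu}), $(\mu,W)$ are orthogonal coordinates there:
\[
dx^2+dy^2=h_1^2\,d\mu^2+h_2^2\,dW^2 .
\]
Put $q=h_2/h_1$. The divergence equations in (\ref{mu}) and (\ref{sys2}) say that $\phi^4q$ depends only on $W$ and that $\phi/q$ depends only on $\mu$. So $\phi$ and $q$ are both products of a function of $\mu$ and a function of $W$.

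Since $q$ is a product, we can choose $\rho(\mu)$ and $\sigma(W)$ so that $\zeta=\rho+i\sigma$ is holomorphic in $z$. Then $W=W(\sigma)$ and $\phi=\xi(\rho)\eta(\sigma)$. After a constant is absorbed in $\xi$, equations (\ref{sys2}) give
\[
W'=1/\eta,\qquad \eta''=k\eta,\qquad \xi''=-k\xi .
\]

It remains to impose $W_{xy}=\phi$. The function $t=\sigma_x\sigma_y=\frac12\im(\zeta'^2)$ is harmonic. Since $\sigma$ is harmonic,
\[
\partial_\sigma t=\frac{\nabla t\cdot\nabla\sigma}{|\nabla\sigma|^2}=\sigma_{xy}.
\]
Hence $\xi\eta=W''t+W'\,\partial_\sigma t=\partial_\sigma(t/\eta)$. Integration gives $t=\eta\,(\xi C+E)$, where $C'(\sigma)=\eta$ and $E=E(\rho)$. Therefore
\[
0=t_{\rho\rho}+t_{\sigma\sigma}=\eta\,\big(3\xi\eta'+E''+kE\big),
\]
and $\eta'$ is constant. So, up to a constant, $W=\im f$ or $W=\nu\log|\im f|$ with $f$ holomorphic.

We now determine exactly which functions of these two forms solve (\ref{sys}). We use $\partial_x\partial_y=i(\partial_z^2-\partial_{\bar z}^2)$.

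For $W=\im f$ we have $\nabla^2W=0$ and $|\nabla W|^2=|f'|^2$. The latter is split exactly when $f'''/f'$ is real, hence constant. This is Type D.

For $W=\nu\log|\im f|$ we have $\nabla^2W=-|\nabla W|^2/\nu$, so the two conditions in (\ref{sys}) coincide. Where $f'\ne0$, write $f'^2=R_1(f)$ and $\overline{f'}^{\,2}=R_2(\bar f)$. Then
\[
W_{xy}=i\nu\,\Gamma[R_1,R_2]\quad\hbox{at }X=f,\ Y=\bar f .
\]
This is harmonic exactly when $\partial_X\partial_Y\Gamma=0$, and by analyticity $X$ and $Y$ may be treated as independent. Lemma \ref{L3}(b) gives $R_1=R_2$, a polynomial of degree at most four, whose coefficients are therefore real. This is Type C.

For each type the final conditions were shown to be equivalent to (\ref{sys}), which proves the converse.
\end{proof}

\subsection{Examples and the quantum partners}

In the Euclidean plane take $\Lambda_1=0$ and $\Lambda_2=1$. Type B, with $X=x$ or $X=x^2$ and with $Y=y^2$, contains
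\[
\begin{array}{lll}
W=xy^2-\frac23x^3, & 2U=4x^4+y^4, & \Delta W=-2x,\\[4pt]
W=x^2y^2-\frac14(x^4+y^4),\quad & 2U=x^6+y^6,\quad & \Delta W=-x^2-y^2 .
\end{array}
\]
In the first model two free quartic oscillators interact through the Yukawa terms alone. Its second invariant is
\[
\cL=\tfrac12\Big\{Q,\Big\{\bar Q,\;\big(\tfrac12p_x^2+2x^4\big)N-xN^2\Big\}\Big\}.
\]
By Proposition \ref{P1}(c), it cannot be divided by $H$ among polynomials.

Condition (\ref{sys}) also says that both quantum partners $-\hbar^2\Delta+|\nabla W|^2\pm\hbar\Delta W$ separate in $(x,y)$. Theorem \ref{T3} therefore classifies these pairs as well. After $y\to iy$, the zero mode $e^{-W/\hbar}$ is a kernel function linking two one-dimensional Schr\"odinger operators. For Type A it is the known Euler kernel of Heun's equation \cite{KS,LT}, and Type B gives confluent analogues. We do not claim these kernels as new. What is added here is their role as integrable superpotentials and the completeness of the list.

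\section{Supersymmetry without integrability}

Let $M$ be the unit disc with the Euclidean metric, put $z=x+iy$ and $r=|z|$, and take
\[
U=\frac{2}{(1-r^2)^2}.
\]
This is a Liouville model of Type II in the terminology of \cite{AGMT}. All its motions are bounded, and the angular momentum $\ell$ is conserved. For $s>1$ define
\[
W_s=\operatorname{arsinh}\frac{1+r^2-2sx}{\sqrt{s^2-1}\,(1-r^2)} .
\]
This function is real analytic on the whole disc. It is the signed distance to a geodesic in the Poincar\'e metric $2U|dz|^2$. Hence $|\nabla W_s|^2=2U$ and
\begin{equation}\label{Vs}
V_s=\Delta W_s=2U\tanh W_s=\frac{4\,(1+r^2-2sx)}{(1-r^2)^2\,|s(1+z^2)-2z|}.
\end{equation}
The last equality uses $(1+r^2-2sx)^2+(s^2-1)(1-r^2)^2=|s(1+z^2)-2z|^2$.

\begin{theorem}\label{T4}
For all $s>1$ outside a countable set, the body $I$ of every smooth invariant of the ${\cal N}=2$ model with superpotential $W_s$ satisfies $dI\wedge dH_0=0$.
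\end{theorem}

\begin{proof}
We apply Poincar\'e's argument on resonant tori \cite{Poi} to equation (\ref{crit}).

\medskip
\noindent{\it i) The tori.} For $\ell\neq0$ the effective potential $\ell^2/2r^2+U$ is strictly convex and tends to infinity at both ends of $(0,1)$. So a dense open part of phase space is fibred by tori labelled by $(H_0,\ell)$. The angle swept in one radial period is analytic on each of the two connected regions $\ell>0$ and $\ell<0$. At the circular orbit of radius $r$ its modulus tends to
\[
2\pi\Big(3+\frac{rU''}{U'}\Big)^{-1/2}=2\pi\Big(4+\frac{6r^2}{1-r^2}\Big)^{-1/2},
\]
so it is not constant. Hence resonant and non-resonant tori are both dense. Fix a countable dense family of resonant tori.

A first integral $I$ is constant on each non-resonant torus. By continuity $\{I,\ell\}=0$ everywhere, so $I=f(H_0,\ell)$ on the fibred region.

\medskip
\noindent{\it ii) The obstruction.} Take a torus of the family, with outer radius $r_+$. Let $\gamma_0$ be its closed orbit through the point $z=r_+$, and let $\gamma_\vartheta$ be that orbit rotated by $\vartheta$. Put
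\[
{\cal M}_s(\vartheta)=\oint_{\gamma_\vartheta}V_s\,dt .
\]
If $I$ is the body of an invariant, Theorem \ref{T1}(a) gives
\[
0=\oint_{\gamma_\vartheta}\{H_0,J\}\,dt=\oint_{\gamma_\vartheta}\{I,V_s\}\,dt=\frac{\partial f}{\partial\ell}\,{\cal M}_s'(\vartheta).
\]
So $\partial f/\partial\ell$ vanishes on this torus unless ${\cal M}_s$ is constant.

\medskip
\noindent{\it iii) Continuation in $s$.} Choose $\vartheta_1$ so that $\gamma_{\vartheta_1}$ misses the point $z=r_+$. Let
\[
\delta(s)={\cal M}_s(0)-{\cal M}_s(\vartheta_1),\qquad s_0=\frac{2r_+}{1+r_+^2}<1 .
\]
For $s\geq1$ the zeros of $s(1+z^2)-2z$ lie on the unit circle. For $0<s<1$ they are $z_s$ and $1/z_s$, where $0<z_s<1$ and $s=2z_s/(1+z_s^2)$. So there is no zero in $|z|\le r_+$ when $s>s_0$. The last expression in (\ref{Vs}) therefore makes $\delta$ a real-analytic function on $(s_0,\infty)$.

For $s_0\le s\leq1$ that expression is positive, because $1+r^2-2sx\ge(1-r)^2$. At $s=s_0$ it is at least a positive constant times $1/|z-r_+|$, which is not integrable along $\gamma_0$. By Fatou's lemma, ${\cal M}_s(0)\to\infty$ as $s\downarrow s_0$, while ${\cal M}_s(\vartheta_1)$ stays bounded. Thus $\delta\not\equiv0$, and its zeros are isolated.

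Remove these zeros for every torus of the family. For each remaining $s>1$, the derivative $\partial f/\partial\ell$ vanishes on a dense set. Hence $dI\wedge dH_0=0$ everywhere.
\end{proof}

The same potential also has the real-analytic superpotential
\[
W=\log\frac{|1-z|^2}{1-r^2},
\]
for which $\Delta W=2U$. Here $(\ell,0)$ is admissible, and $\cL(\ell,0)$ is a polynomial second invariant. One bosonic Liouville model thus has both integrable and non-integrable ${\cal N}=2$ extensions.

\end{document}
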